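# Optimal constants for aggregation of arbitrary affine estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aggregation of affine estimators in fixed-design regression with heteroscedastic Gaussian noise. Dalalyan and Salmon proved a sharp PAC-Bayesian oracle inequality with constant 8 for linear estimators with symmetric, commuting matrices. We show that the constant 4 is attainable for every family of affine estimators, and that 4 is optimal. For finite families we also construct an explicit convex aggregate that satisfies a deviation inequality with constant 8, which is again optimal. Neither result requires symmetry, commutativity or bounded operator norms. Ordinary exponential weights cannot give such bounds: without commutativity they fail at every temperature.

## 1. Introduction

Smoothing splines, kernel ridge regression and spectral filters are all affine functions of the data. Given many such estimators, one would like to do nearly as well as the best of them, without splitting the sample. This paper determines the worst-case cost of doing so, including its constant.

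### 1.1. Notation

We observe $Y=f+\xi$, where $f\in\mathbb R^n$ is unknown and $\xi\sim\mathcal N(0,\Sigma)$. The matrix $\Sigma$ is known and invertible, and $\sigma^2$ is its largest eigenvalue. The constituent estimators and their risks are
$$\hat f_\lambda=A_\lambda Y+b_\lambda,\qquad R_\lambda(f)=\mathbb E|\hat f_\lambda-f|^2,\qquad\lambda\in\Lambda,$$
where $\lambda\mapsto(A_\lambda,b_\lambda)$ is deterministic and measurable. The norm $|\cdot|$ is Euclidean, so dividing by $n$ gives the normalization of [5]. We write $\mathcal K$ for Kullback–Leibler divergence and $\mathcal I$ for mutual information.

### 1.2. Earlier work and motivation

Given a prior $\pi$ on $\Lambda$, the aim is to find an estimator $\hat f$ such that
$$\mathbb E|\hat f-f|^2\le\inf_p\Big\{\int R_\lambda(f)\,p(d\lambda)+\beta\,\mathcal K(p,\pi)\Big\}\qquad\text{for all }f\in\mathbb R^n,\tag{1.1}$$
with $\beta$ as small as possible. The infimum is over probability measures on $\Lambda$.

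Leung and Barron [10], following George [8], obtained $\beta=4\sigma^2$ for orthogonal projections in white noise, using the exponentially weighted aggregate (EWA). Dalalyan and Salmon [5, Theorem 1] obtained $\beta=8\sigma^2$ when the $A_\lambda$ are symmetric and commute, $A_\lambda\Sigma+\Sigma A_\lambda\succeq0$, and $b_\lambda=0$. Their bounds with $\beta=4\sigma^2$ either contain an extra term in $A_\lambda-A_\lambda^2$ or require a trace condition.

Deviation bounds followed in [3, 11]. The strongest general result is due to Bellec [2], who treats $M$ estimators in white noise. His $Q$-aggregate satisfies, with probability $1-\delta$,
$$|\hat f-f|^2\le\min_j|\hat f_j-f|^2+30\phi^2\sigma^2\log(M^2/\delta),\qquad\phi=1\vee\tfrac12\max_{j,k}\|A_j-A_k\|_{\rm op}.\tag{1.2}$$
His remainder in expectation is $60\phi^2\sigma^2\log M$. This gives the optimal rate when $\phi$ is bounded. Peng [12] recently studied the rates of convex and linear aggregation.

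### 1.3. Organization of the paper

Section 2 states the results, Section 3 discusses their scope, and Section 4 lists open questions. The proofs are in the Appendix.

## 2. Aggregation of affine estimators: Main results

### 2.1. Oracle inequality in expectation

**Theorem 1.** *For every family of affine estimators and every prior $\pi$, there is an estimator, depending only on the family, $\pi$ and $\Sigma$, that satisfies (1.1) with $\beta=4\sigma^2$.*

We deduce the theorem by minimax duality from the following Bayesian inequality.

**Proposition 1.** *Let $(f,J)$ be a random pair that takes finitely many values and is independent of $\xi$. For all matrices $A_j$ and vectors $b_j$,*
$$\mathbb E\big|\mathbb E[f\mid Y]-f\big|^2\le\mathbb E|A_JY+b_J-f|^2+4\sigma^2\,\mathcal I(J;Y).$$

### 2.2. An explicit aggregate and its deviations

Let $\Lambda=\{1,\dots,M\}$, and write $\hat f_p=\sum_jp_j\hat f_j$ for a probability vector $p$. Define
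$$U_{jk}=I-\frac{\Sigma^{1/2}(A_j-A_k)\Sigma^{1/2}}{2\sigma^2},\qquad d_{jk}=\log\det\frac{I+U_{jk}^\top U_{jk}}2,$$
$$T_{jk}=|Y-\hat f_j|^2-|Y-\hat f_k|^2+2\sigma^2(d_{kj}-d_{jk}).$$
To first order in $A_j-A_k$, the last term is Mallows' correction $2\operatorname{Tr}\Sigma(A_j-A_k)$. The weights $\hat p$ are defined by the fixed-point equation
$$\hat p_j\propto\pi_j\exp\Big(-\frac{\Phi_{\hat p}(j)}{8\sigma^2}\Big),\qquad\Phi_p(j)=\sum_kp_kT_{jk}-\tfrac12|\hat f_j-\hat f_p|^2.\tag{2.1}$$

**Theorem 2.** *Equation (2.1) has a unique solution. For every $f$ and every deterministic $p\ll\pi$,*
$$\mathbb E\exp\Big\{\frac{|\hat f_{\hat p}-f|^2-\sum_kp_k|\hat f_k-f|^2}{8\sigma^2}-\mathcal K(p,\pi)\Big\}\le1.$$
*In particular, $\hat f_{\hat p}$ satisfies (1.1) with $\beta=8\sigma^2$. Moreover, for each $j$, with probability at least $1-\delta$,*
$$|\hat f_{\hat p}-f|^2\le|\hat f_j-f|^2+8\sigma^2\log\frac1{\pi_j\delta}.\tag{2.2}$$

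With the uniform prior, a union bound gives (1.2) with $8$ in place of $30\phi^2$.

### 2.3. Optimality of the constants

**Theorem 3.** *Let $\Sigma=I$ and $0<c<1$. For all large $M$, each of the following statements holds for some $n$ and some diagonal matrices $A_1,\dots,A_M$ with entries in $[0,1]$, where $b_j=0$.*

(i) *For every estimator $\hat f$ there are $f$ and $j$ such that $\mathbb E|\hat f-f|^2>R_j(f)+4c\log M$.*

(ii) *For every estimator $\hat f$ there are $f$ and $j$ such that, with $\delta=1/M$,*
$$\mathbb P\big(|\hat f-f|^2>|\hat f_j-f|^2+8c\log(M/\delta)\big)>\delta.$$

Thus the minimax excess risk for $M$ affine estimators, in the worst case over dimensions and families, is $(4+o(1))\sigma^2\log M$.

## 3. Discussion

### 3.1. Exponential weights without commutativity

The aggregate of [5] has to be replaced if commutativity is dropped.

**Proposition 2.** *Let $n=2$ and $\Sigma=I$. For every temperature $\beta>0$ there are symmetric matrices $0\preceq A_1,A_2\preceq I$ such that the EWA of $A_1Y$ and $A_2Y$, with uniform prior and unbiased risk estimates, satisfies*
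$$\sup_f\big\{\mathbb E|\hat f_{\rm EWA}-f|^2-\min_jR_j(f)\big\}=\infty.$$

### 3.2. Knowledge of $\Sigma$

The results of [5] are stated with an independent unbiased estimate $\widehat\Sigma$ in place of $\Sigma$. Unbiasedness alone is not sufficient, even for EWA. Take $\Sigma=I$, $f=0$, the estimators $0$ and $Y$, and the uniform prior. Let $\widehat\Sigma$ equal $0$ or $2I$ with equal probabilities. When $\widehat\Sigma=0$, EWA gives $Y$ weight at least $1/2$. Its risk is therefore at least $n/8$, while the oracle risk is zero. For this reason we take $\Sigma$ to be known.

### 3.3. Relation to previous techniques

The proof of Proposition 1 reveals the observation continuously, as in stochastic localization [7]. It uses the relation between information and estimation error [6, 9], and the usual second-moment formula for a divergence operator.

The quadratic term in (2.1) comes from $Q$-aggregation [4, 13], and the reduction to pairwise exponential moments follows Bellec [2]. The antisymmetric log-determinant correction is what removes $\phi$. Estimation through antisymmetric pairwise comparisons also appears in [1]. The proof of Theorem 3 adapts the strong-converse and sphere-packing arguments of channel coding.

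## 4. Summary and open questions

For arbitrary affine estimators, the best constant is 4 in (1.1) and 8 in (2.2). The estimator of Theorem 1 comes from an existence argument, and it need not be a convex combination of the constituents. We do not know whether an explicit convex aggregate attains the constant 4. The exact cost of estimating $\Sigma$ also remains open.

## Appendix: Proofs of main theorems

### A.1. Setup for Proposition 1

**Reduction to white noise.** Rescale so that $\sigma=1$. Then $Y^*=\Sigma^{-1}Y$ can be written as $f^*+\mathcal N(0,I)$, where $f^*$ is $\Sigma^{-1}f$ plus an independent $\mathcal N(0,\Sigma^{-1}-I)$ vector. For a Lipschitz field $g$, possibly depending on $J$, Stein's formula gives
$$\mathbb E|Y-g(Y^*)-f|^2-\operatorname{Tr}\Sigma=\mathbb E\big[(|g|^2-2\operatorname{div}g)(Y^*)\big]=\mathbb E|Y^*-g(Y^*)-f^*|^2-n.$$
We may therefore assume that $\Sigma=I$ and that $f$ is a finitely valued vector plus an independent Gaussian vector.

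We may also replace $A_JY+b_J$ by the best affine estimator given $J$. Write this estimator as $DY+b$. With $S=\operatorname{Cov}(f\mid J)$, the matrix $D=S(I+S)^{-1}$ is symmetric and $0\preceq D\prec I$.

**The observation process.** Let $Y_t=tf+W_t$ for $0\le t\le1$, where $W$ is an independent Brownian motion, and put $s=1-t$. Given the path up to time $t$, the law of $(f,J)$ depends only on $Y_t$. A bar denotes $\mathbb E[\,\cdot\mid Y_t]$. Spatial derivatives are taken in the value of $Y_t$, with $J$ fixed. All functions below are smooth with derivatives of polynomial growth, which justifies Itô's formula and integration by parts.

Set
$$m=\mathbb E[f\mid J,Y_t],\qquad K=\nabla m=\operatorname{Cov}(f\mid J,Y_t)\succeq0,\qquad r=m-\bar m.$$
Bayes' formula gives $r=\nabla\log\mathbb P(J\mid Y_t)$. Hence, for any function $V$ of $(J,Y_t)$,
$$\partial_k\bar V=\overline{\partial_kV+Vr_k}.\tag{A.1}$$
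In the filtration of $(J,Y)$ there is a Brownian motion $B$ such that
$$dY_t=m\,dt+dB,\qquad dm=K\,dB,\qquad d\log\mathbb P(J\mid Y_t)=r^\top dB+\tfrac12|r|^2dt.$$
Consequently $2\mathcal I(J;Y_1)=\int_0^1\mathbb E|r|^2dt$.

**The interpolation.** Define
$$Q=I-sD,\quad G=\bar Q^{-1},\quad C=tDQ^{-1},\quad Z=t\bar DG,\quad\Delta=C-Z,\quad X=Q\Delta.$$
The matrices $C$ and $Z$ are symmetric with spectra in $[0,1]$. Also $C\preceq D$ and $I\preceq G=I+sZ/t\preceq I/t$. With $H=D-\bar D$, direct computation gives $X=tHG$. Since $\overline{H^2}\preceq\bar D-\bar D^2$ and $I-Z=(I-\bar D)G$,
$$\bar X=0,\qquad\overline{X^\top X}\preceq tZ(I-Z).\tag{A.2}$$

For random vectors or matrices, let $\langle V,V'\rangle=\mathbb E\operatorname{Tr}(V^\top QV')$, with norm $\|\cdot\|$. Put
$$h=G\,\overline{Qm},\qquad u=m-h,\qquad e=m-Q^{-1}(DY_t+b),\qquad L(t)=t(\|u\|^2-\|e\|^2).$$
Then $L(0)=0$, and $L(1)$ is the difference between the two risks in Proposition 1. It therefore suffices to prove
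$$\int_0^1\mathcal E(t)\,dt\le0,\qquad\text{where }\mathcal E=L'-2\,\mathbb E|r|^2.\tag{A.3}$$

We have $\overline{Qu}=0$, $r=u-\bar u$ and $\bar u=s\overline{Du}$. With $z=s(Du-\overline{Du})$, it follows that
$$Qu=r-z,\qquad\mathbb E|r|^2=\langle u,(I+sD)u\rangle+\mathbb E|z|^2.\tag{A.4}$$

Finally, $\rho=Y_t/t-m$ is minus the score of $Y_t$ given $J$. For a matrix field $V$, let $\nabla^*V=V\rho-\operatorname{div}V$, with the divergence taken row by row. Integration by parts gives $\langle v,\nabla^*V\rangle=\langle\nabla v,V\rangle$. We set $w=\nabla^*\Delta$.

### A.2. Auxiliary results

**Lemma 1.** *With $U=t\nabla h-Z$,*
$$L'\le\langle u,(I+C-2Z)u\rangle+2\langle u,w\rangle-t^{-1}(\|\Delta\|^2+\|U\|^2).$$

*Proof.* Itô's formula gives
$$de=(K-C/t)\,dB-(C/t)e\,dt,\qquad du=(K-\nabla h)\,dB-(\nabla h\,u+\psi)\,dt,$$
where $\psi$ depends only on $(t,Y_t)$, so that $\langle u,\psi\rangle=0$. Since $(tQ)'=Q(I+C)$,
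$$L'=\langle u,(I+C)u\rangle-\langle e,(I-C)e\rangle+t\big\{\|K-\nabla h\|^2-\|K-C/t\|^2-2\langle u,\nabla h\,u\rangle\big\}.$$

Differentiating $\overline{Qu}=0$ by (A.1) gives $\bar Q\nabla h=\overline{Q(K+uu^\top)}$. Thus, for every matrix function $V$ of $Y_t$,
$$\langle V,K\rangle+\langle u,Vu\rangle=\langle V,\nabla h\rangle.$$
Apply this with $V=\nabla h$ and $V=Z$, and use $\|C\|^2=\|Z\|^2+\|\Delta\|^2$. The last term of $L'$ becomes
$$2\langle\Delta,K\rangle-2\langle u,Zu\rangle-t^{-1}(\|\Delta\|^2+\|U\|^2).$$
Since $\bar X=0$, we have $\langle u,w\rangle=\langle K-\nabla h,\Delta\rangle=\langle K,\Delta\rangle$. Dropping the nonpositive term in $e$ completes the proof. ∎

**Lemma 2.** *Let $0\preceq\Theta\preceq\Gamma$ be spectral functions of $D$, all of whose eigenvalues lie in a fixed interval of length $\nu$. Then*
$$\langle\Gamma w+\Theta\Delta u,w\rangle\le t^{-1}\langle\Delta,\Gamma\Delta\rangle-\langle\Delta,\Theta\Delta\nabla h\rangle+\nu\,\mathbb E\,u^\top Z(I-Z)u.$$
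*In the last term, $u$ may be replaced by $r$.*

*Proof.* Let $(\mathbf e_k)$ be the standard basis. Differentiating $\bar X=0$ gives $\partial_kZ=G\overline{Xr_k}=G\overline{Xu_k}$. Also
$$\partial_kw=\Delta(I/t-K)\mathbf e_k-\nabla^*(\partial_kZ).$$
Integration by parts yields
$$\langle\Gamma w,w\rangle=\langle\Delta,\Gamma\Delta(I/t-K)\rangle+\sum_{k,l}\langle\Gamma\,\partial_kZ\,\mathbf e_l,\partial_lZ\,\mathbf e_k\rangle,$$
$$\langle\Theta\Delta u,w\rangle=\langle\Delta,\Theta\Delta(K-\nabla h)\rangle-\sum_k\langle\Theta\,\partial_kZ\,u,\Delta\mathbf e_k\rangle.$$
The terms in $K$ add up to $-\langle\Delta,(\Gamma-\Theta)\Delta K\rangle\le0$.

Let $X',u'$ be the values of $X,u$ at a conditionally independent copy of $J$ given $Y_t$. The two sums, taken with their signs, add up to
$$\mathbb E\,(X'u)^\top\big(G\,\overline{Q\Gamma}\,G-G\Theta\big)Xu'.$$
The middle matrix is unchanged if the midpoint of the interval is subtracted from both $\Gamma$ and $\Theta$. Its operator norm is therefore at most $\nu/t$. By Cauchy–Schwarz the expression is at most $(\nu/t)\,\mathbb E|Xu'|^2$, and (A.2) gives the claim.

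Since $\bar X=0$, the expression is also unchanged when $u'$ is replaced by $r'$. If $\Theta=0$, the same holds for $u$, which gives the variant with $r$. **The variant is asserted and used only for $\Theta=0$.** ∎

The remaining errors will be measured by
$$N_1=\mathbb E\operatorname{Tr}(DH^2),\qquad N_2=\mathbb E\operatorname{Tr}(\bar DH^2).$$

**Lemma 3.** *Let $\varphi=(t^2+s^2)/(t(3+s))$.*

(a) *If $0\le\kappa\le s$, then $\mathcal E\le(\varphi+\kappa-2s)\langle u,Du\rangle-\kappa tN_1-\frac12t^2N_2$.*

(b) *If $s\le1/7$, then $\mathcal E\le-\frac{11}6s\langle u,Du\rangle+N_1$.*

(c) *If $t\le1/2$, then $\mathcal E\le0$.*

*Proof.* We first derive a bound common to (a) and (b). Take $\Gamma,\Theta,\nu$ as in Lemma 2, with $\Theta\preceq\nu I$, and add the inequalities of Lemmas 1 and 2.

The matrix $P=\overline{\Delta Q\Theta\Delta}$ satisfies $0\preceq P\preceq\nu\overline{QC^2}\preceq\nu t\bar D$. Hence $P\preceq\nu Z$ and $P\preceq\nu tI$. Using $G=I+sZ/t$, the terms in $U$ satisfy
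$$-\operatorname{Tr}(PU)-\operatorname{Tr}(U^\top\bar QU)\le\tfrac14\operatorname{Tr}(P^2G)\le\tfrac14\nu(1+s)\operatorname{Tr}(PZ).$$
The terms containing $Zu$ satisfy
$$(Zu)^\top(Q\Theta w-2Qu+\nu u)-\nu|Zu|^2\le\frac1{4\nu}|Q\Theta w-2Qu+\nu u|^2.$$
Together with (A.4), these bounds give
$$\mathcal E\le-\mathbb E\sum qF+\frac1t\Big\{\langle\Delta,(\Gamma-I)\Delta\rangle-\Big(1-\frac{\nu(1+s)}4\Big)\langle\Delta,\Theta\Delta Z\rangle\Big\}.\tag{A.5}$$
The sum runs over an orthonormal eigenbasis of $D$. For an eigenvector with eigenvalue $a$, we put $x=sa$, $q=1-x$ and $c=ta/q$. We write $\gamma,\vartheta$ for the corresponding eigenvalues of $\Gamma,\Theta$, and $\mathsf u,\mathsf w$ for the coordinates of $u,w$. Then
$$F=(1-c+2x)\mathsf u^2-(2-\vartheta c)\mathsf u\mathsf w+\gamma\mathsf w^2-\frac q{4\nu}\Big(\vartheta\mathsf w-2\mathsf u+\frac{\nu\mathsf u}q\Big)^2.$$

(a) Take $\Gamma=\Theta=(I+\kappa D)^{-1}$ and $\nu=1$. With $y=\gamma\mathsf w-\mathsf u$,
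$$F=\Big(2x-\kappa a-\frac{x^2}{4q}\Big)\mathsf u^2+\Big(c-\frac x2\Big)\mathsf uy+\Big(\frac{3+x}4+\kappa a\Big)y^2.$$
Drop $\kappa ay^2$ and minimize over $y$. We have $|c-x/2|\le a(1-s/2)$ and $a/(3+x)\le1/(3+s)$, so
$$\frac{x^2}{4q}+\frac{(c-x/2)^2}{3+x}\le a\Big\{\frac{s^2}{4t}+\frac{(1-s/2)^2}{3+s}\Big\}=a\varphi.$$
Thus $F\ge(2s-\kappa-\varphi)a\mathsf u^2$.

Since $\kappa\le s$, we have $\Gamma Q^{-1}\succeq I$. From $X=tHG$ and $G\succeq I$ we obtain
$$\langle\Delta,(\Gamma-I)\Delta\rangle\le-\kappa t^2N_1,\qquad\langle\Delta,\Theta\Delta Z\rangle\ge t^3N_2.$$
Substituting in (A.5) proves (a).

(b) Take $\Gamma=I+C$, $\Theta=2C$ and $\nu=2$. Then
$$F=(1-c)\big(\mathsf u-(1+c)\mathsf w\big)^2+(1+c)c^2\mathsf w^2+2x\mathsf u^2-\frac q2\Big(c\mathsf w+\frac{x\mathsf u}q\Big)^2.$$
The subtracted square is at most $c^2\mathsf w^2+x^2\mathsf u^2/q$. Hence $F\ge x(2-x/q)\mathsf u^2\ge\frac{11}6sa\mathsf u^2$.

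The last term of (A.5) equals $t^{-1}\mathbb E\operatorname{Tr}[X^\top CQ^{-1}X(I-tZ)]$. Since $CQ^{-1}\preceq D/t$, it is at most
$$\mathbb E\operatorname{Tr}[HDH\,G(I-tZ)G].$$
As $t^2\ge2s$, we have $I-tZ\preceq I-2s\bar D\preceq\bar Q^2$. The last display is therefore at most $N_1$.

(c) Lemma 2 with $\Gamma=I$, $\Theta=0$ and $\nu=1$ gives
$$\|w\|^2\le t^{-1}\|\Delta\|^2+\mathbb E\,r^\top Z(I-Z)r.$$
Use $2\langle u,w\rangle\le\|u\|^2+\|w\|^2$ in Lemma 1. By (A.4) and $\overline{Qu}=0$, we have $\langle u,Zu\rangle=\mathbb E(r-z)^\top Zr$. Hence
$$\mathcal E\le\langle u,(C-2sD)u\rangle-\mathbb E\big[r^\top Zr+|Zr-z|^2+|z|^2\big].$$
This is nonpositive because $C\preceq D\preceq2sD$. ∎

Bound (b) leaves an error $N_1$ near $t=1$. The next lemma allows us to offset it by the gain that (a) provides at earlier times.

**Lemma 4.** *There is a nonincreasing function $\Psi(t)$ such that*
$$\tfrac{27}{32}N_1\le\Psi\le N_1+\tfrac12N_2.$$

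*Proof.* Let $R=(\overline{D^2})^{1/2}$ and $\Psi=\mathbb E\operatorname{Tr}(D^3-R^3)$. For any bounded $V\succeq0$ determined by the path of $Y$ up to time $t$, expansion gives
$$\mathbb E\operatorname{Tr}[(D+V/2)(D-V)^2]=\Psi+\mathbb E\operatorname{Tr}[(R+V/2)(R-V)^2].$$
Thus $\Psi$ is the minimum of the left side over such $V$, and so it is nonincreasing. Taking $V=\bar D$ gives the upper bound.

For the lower bound, use $N_1=\mathbb E\operatorname{Tr}(D^3-2R^2\bar D+\bar D^3)$ and expand to check that
$$32\Psi-27N_1=5\,\mathbb E\operatorname{Tr}[D(D-4R+3\bar D)^2]+8\,\mathbb E\operatorname{Tr}[(R-\bar D)(R-3\bar D)^2].$$
Both terms are nonnegative, because $R\succeq\bar D$ by operator monotonicity of the square root. ∎

### A.3. Proof of Proposition 1

We use three elementary bounds on $\varphi$.

- For $0\le s\le\frac17$, we have $\varphi\le t/3$, because $t^2(3+s)-3(t^2+s^2)=s(t^2-3s)\ge0$.
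- For $\frac17\le s\le\frac12$, we have $\varphi\le\frac27$, because $2t(3+s)-7(t^2+s^2)=(8s-1)(1-2s)\ge0$.
- For $\frac12\le s\le\frac34$, we have $\varphi\le s$, because $t/s+s/t\le\frac{10}3<3+s$.

For $t\le\frac14$, Lemma 3(c) gives $\mathcal E\le0$.

For $\frac14\le t\le\frac67$, take $\kappa=\min(t,s,2s-\frac27)$, so that $\varphi+\kappa\le2s$. Lemmas 3(a) and 4 give
$$\mathcal E\le-t\kappa\,(N_1+\tfrac12N_2)\le-t\kappa\,\Psi(6/7).$$
Moreover,
$$\int_{1/4}^{6/7}t\kappa\,dt=\int_{1/4}^{1/2}t^2\,dt+\int_{1/2}^{5/7}t(1-t)\,dt+\int_{5/7}^{6/7}2t\big(\tfrac67-t\big)\,dt>0.036+0.050+0.015>\tfrac1{10}.$$

For $t\ge\frac67$, let $\chi=(1-7s)(1+2s)\in[0,1]$. Average (b), with weight $\chi$, and (a) at $\kappa=0$, with weight $1-\chi=s(5+14s)$. The coefficient of $\langle u,Du\rangle$ is at most
$$(1-\chi)\frac{1-7s}3-\frac{11}6s\chi=\frac{s(1-7s)(6s-1)}6\le0.$$
Therefore $\mathcal E\le\chi N_1\le\frac{32}{27}\chi\,\Psi(6/7)$. Since $\int_0^{1/7}\chi\,ds=\frac{23}{294}$, we conclude that
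$$\int_0^1\mathcal E\,dt\le\Big(\frac{32}{27}\cdot\frac{23}{294}-\frac1{10}\Big)\Psi(6/7)\le0.$$
This is (A.3). ∎

### A.4. Proof of Theorem 1

Let $\beta=4\sigma^2$, and let $\mathcal R(f)$ be the right side of (1.1). It is finite and is attained at $p_f\propto e^{-R_\lambda(f)/\beta}\pi$.

Draw $f$ from a finitely supported prior $\mu$, and then draw $\lambda$ from $p_f$. Let $\mu_\lambda$ be the conditional law of $f$ given $\lambda$, which is a point of a finite-dimensional simplex. Let $\ell(\mu')$ be the smallest Bayes risk of an affine estimator under a prior $\mu'$. The function $\ell$ is continuous on the simplex.

Partition the simplex into finitely many small convex cells, and let $J$ be the cell containing $\mu_\lambda$. Then
$$\mathcal I(J;Y)\le\mathcal I(\lambda;f)\le\int\mathcal K(p_f,\pi)\,d\mu.$$
Apply Proposition 1 with the best affine estimator for each cell, and let the mesh tend to zero. Since $\mathbb E\,\ell(\mu_\lambda)\le\mathbb E R_\lambda(f)$, we obtain
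$$\mathbb E\big|\mathbb E[f\mid Y]-f\big|^2\le\int\mathcal R\,d\mu.\tag{A.6}$$

For $f\in\mathbb R^n$ and $\varepsilon>0$, let $\mathcal C(f,\varepsilon)$ be the set of estimators in $L^2(\mathcal N(0,\Sigma);\mathbb R^n)$ whose risk at $f$ is at most $\mathcal R(f)+\varepsilon$. Risks are convex in the estimator, and the Bayes estimators in (A.6) are bounded. By (A.6) and finite-dimensional separation, any finitely many of these sets intersect.

Each set is convex. It is closed by Fatou's lemma, since the laws $\mathcal N(f,\Sigma)$ are equivalent, and hence it is weakly closed. The set $\mathcal C(0,1)$ is bounded and therefore weakly compact. So all the sets have a common element, and this element satisfies (1.1). ∎

### A.5. Proof of Theorem 2

Put $\beta=8\sigma^2$. Brouwer's theorem gives a solution of (2.1). If $p$ and $p'$ are solutions, the antisymmetry of $T$ gives
$$\beta\{\mathcal K(p,p')+\mathcal K(p',p)\}=-\sum_j(p_j-p_j')\big(\Phi_p(j)-\Phi_{p'}(j)\big)=-|\hat f_p-\hat f_{p'}|^2.$$
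Hence $p=p'$. By uniqueness and compactness, the solution is continuous in $Y$.

Let $L_j=|\hat f_j-f|^2$ and $v=\hat f_j-\hat f_k$. Define
$$Z_{jk}=L_j-L_k-T_{jk}-\tfrac12|v|^2=2\xi^\top v-\tfrac12|v|^2-2\sigma^2(d_{kj}-d_{jk}).$$
Write $\xi=\Sigma^{1/2}z$ and $\tilde v=\Sigma^{1/2}v/\sigma^2$. Since $|v|^2\ge\sigma^2|\tilde v|^2$,
$$-\tfrac12|z|^2+\beta^{-1}\big(2\xi^\top v-\tfrac12|v|^2\big)\le-\tfrac14|z|^2-\tfrac14|z-\tilde v/2|^2.$$
The vector $z-\tilde v/2$ equals $U_{jk}z$ plus a constant. Gaussian integration therefore gives
$$\mathbb Ee^{Z_{jk}/\beta}\le e^{-d_{jk}/2-(d_{kj}-d_{jk})/4}=e^{-(d_{jk}+d_{kj})/4}.$$
Apply Cauchy–Binet and Cauchy–Schwarz to the block matrices $\binom{I}{U_{jk}}$ and $\binom{U_{kj}}{I}$. This gives
$$4^ne^{d_{jk}+d_{kj}}\ge\det(U_{kj}+U_{jk}^\top)^2\ge4^n,$$
where the last step holds because $U_{kj}+U_{jk}^\top-2I$ is skew-symmetric. Thus $\mathbb Ee^{Z_{jk}/\beta}\le1$.

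Let $V=\sum_j\hat p_j|\hat f_j-\hat f_{\hat p}|^2$. We have
$$|\hat f_{\hat p}-f|^2=\sum_j\hat p_jL_j-V,\qquad\sum_j\hat p_j|\hat f_j-\hat f_k|^2=V+|\hat f_{\hat p}-\hat f_k|^2,\qquad\sum_j\hat p_j\Phi_{\hat p}(j)=-\frac V2.$$
It follows that
$$|\hat f_{\hat p}-f|^2-L_k=\sum_j\hat p_jZ_{jk}+\sum_j\hat p_j\Phi_{\hat p}(j)-\Phi_{\hat p}(k).$$
By (2.1), $\hat p$ minimizes $p\mapsto\sum_jp_j\Phi_{\hat p}(j)+\beta\mathcal K(p,\pi)$. Averaging over $k$ with weights $p$ and using the Gibbs variational formula, we get
$$|\hat f_{\hat p}-f|^2-\sum_kp_kL_k-\beta\mathcal K(p,\pi)\le\sum_{j,k}\hat p_jp_kZ_{jk}-\beta\mathcal K(\hat p,\pi)\le\beta\log\sum_{j,k}\pi_jp_ke^{Z_{jk}/\beta}.$$
Divide by $\beta$, exponentiate and take expectations. The two consequences follow from the inequalities of Jensen and Markov. ∎

### A.6. Proof of Theorem 3

Take $\tau=1$ for (i) and $\tau=1/2$ for (ii). Fix a small $\eta>0$, and then $\varepsilon>0$ small in terms of $\eta$. Let $M\to\infty$, and put
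$$n=\Big\lfloor\frac{4\log M}{(1+\eta)\tau^2\varepsilon^2}\Big\rfloor,\qquad\zeta=\frac{(1+\eta/2)\tau^2\varepsilon^2n}4.$$
Then $e^\zeta=o(M)$.

By Hoeffding's inequality and a union bound, there are $\omega_1,\dots,\omega_M\in\{\pm1\}^n$ with pairwise Hamming distances at least $(1-\eta)n/2$. Set $A_j=\varepsilon\operatorname{diag}(1+\omega_{ji})$. For $\alpha\in[0,1]$, let $P_j^\alpha$ be the centered Gaussian law with precision matrix $\operatorname{diag}(1-\varepsilon-\alpha\varepsilon\omega_{ji})$. The law $P_j^0$ does not depend on $j$.

Under $P_j^\tau$, the variable $\log(dP_j^\tau/dP_j^\alpha)$ has variance $O(n)$ and mean $\frac n4(\tau-\alpha)^2\varepsilon^2(1+O(\varepsilon))$. Hence, uniformly in $j$,
$$P_j^\tau\big(dP_j^\tau/dP_j^\alpha\le e^\zeta\big)\to1\qquad\text{if }|\tau-\alpha|=\tau.\tag{A.7}$$

All coordinate variances are at least 1. A chi-square lower-tail bound and a union bound show that, with $P_j^\tau$-probability tending to 1 uniformly in $j$,
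$$|(A_k-A_l)Y|^2\ge2(1-\eta)^2\varepsilon^2n\qquad\text{for all }k\ne l.$$
If $N$ points have pairwise squared distances at least $d$, their mean squared distance to any point is at least $(1-1/N)d/2$. So, on the event above, the list
$$\mathcal L(Y)=\{k:|\hat f-A_kY|^2<(1-\eta)^3\varepsilon^2n\}$$
has at most $1/\eta$ elements. By (A.7) with $\alpha=0$,
$$\frac1M\sum_jP_j^\tau(j\in\mathcal L)\le o(1)+\frac{e^\zeta}{\eta M}=o(1),$$
uniformly in $\hat f$. Choose $j$ with $P_j^\tau(j\notin\mathcal L)=1-o(1)$.

Now give $f$ the prior $\mathcal N(0,A_j(I-A_j)^{-1})$. Then $Y\sim P_j^1$ and $f\mid Y\sim\mathcal N(A_jY,A_j)$. Given $Y$, the excess loss $|\hat f-f|^2-|A_jY-f|^2$ is Gaussian with mean $|\hat f-A_jY|^2$.

For $\tau=1$, the average excess risk is therefore at least
$$(1-o(1))(1-\eta)^3\varepsilon^2n\sim\frac{4(1-\eta)^3}{1+\eta}\log M.$$
For $\tau=1/2$, (A.7) with $\alpha=1$ gives $P_j^1(j\notin\mathcal L)\ge(1-o(1))e^{-\zeta}>2/M$. So, with probability greater than $1/M$, the excess loss is at least
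$$(1-\eta)^3\varepsilon^2n\sim\frac{8(1-\eta)^3}{1+\eta}\log(M^2).$$
In each case, some $f$ does at least as badly as the prior average. Taking $\eta$ small completes the proof. ∎

### A.7. Proof of Proposition 2

Fix $0<\varepsilon<\min(1,4/(5\beta))$. Let $A_k=I-B_k$, where
$$B_1=\frac1{10}\begin{pmatrix}3-\varepsilon&3\\3&5\end{pmatrix},\qquad B_2=\frac1{10}\begin{pmatrix}1+\varepsilon&1\\1&3\end{pmatrix}.$$
For $g=(1,-1)^\top$ we have $|B_1g|=|B_2g|$. Put
$$v=(B_1-B_2)g=-\frac\varepsilon5(1,0)^\top,\qquad w=2(B_1^2-B_2^2)g=-\frac{2(1+\varepsilon)}{25}(1,1)^\top.$$
Then $\gamma:=2v^\top w-\beta|v|^2=\varepsilon(4+4\varepsilon-5\beta\varepsilon)/125$ is positive.

The difference between the two unbiased risk estimates is $X=Y^\top(B_1^2-B_2^2)Y+\text{const}$. The weight of the first estimator is $\theta=(1+e^{X/\beta})^{-1}$. With $V=(B_1-B_2)Y$, Stein's formula gives
$$\mathbb E|\hat f_{\rm EWA}-f|^2-R_2(f)=\mathbb E[\theta X]+\beta^{-1}\mathbb E\big[\theta(1-\theta)(2V^\top\nabla X-\beta|V|^2)\big].$$

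Take $f=\kappa g+xw/|w|$, with $x>0$ fixed and $\kappa\to\infty$. In terms of $z=Y-\kappa g$, we have $X=\kappa w^\top z+O(1+|z|^2)$. Let $\phi_0$ be the standard normal density. By dominated convergence,
$$\kappa^{-1}\mathbb E[\theta X]\to-|w|\int_x^\infty(y-x)\phi_0(y)\,dy\ge-\frac{|w|\phi_0(x)}{x^2}.$$

In the second expectation, the region $|z|>\kappa^{1/3}$ is negligible. Outside this region, $2V^\top\nabla X-\beta|V|^2=\kappa^2(\gamma+o(1))$ uniformly. Change variables from $w^\top z$ to $X$ and use $\int\theta(1-\theta)\,dX=\beta$. This gives $\kappa\,\mathbb E[\theta(1-\theta)]\to\beta\phi_0(x)/|w|$. Therefore
$$\liminf_{\kappa\to\infty}\frac{\mathbb E|\hat f_{\rm EWA}-f|^2-R_2(f)}\kappa\ge\phi_0(x)\Big(\frac\gamma{|w|}-\frac{|w|}{x^2}\Big),$$
which is positive for large $x$. ∎
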